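\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\supp}{supp}

\title[Necklaces with no fairly splittable segment]{Colouring necklaces so that no segment can be split fairly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a finite word $k$-splittable if, after at most $k$ cuts, two people can share its pieces so that they receive equally many copies of each letter. Let $g(k)$ be the least size of an alphabet over which some infinite word has no $k$-splittable factor. The case $k=1$ is the problem of Erd\H{o}s on abelian squares. Alon, Grytczuk, Laso\'n and Micha{\l}ek proposed the general case, in which even the finiteness of $g(k)$ was open.

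We prove that $k+1\le g(k)\le k+O(\log k)$. More generally, for $q$ people the least number of letters is $k/(q-1)+O_q(\log k)$. The proof adapts the random test sets of Elekes, Keleti and M\'ath\'e.

We also construct a measurable colouring of the real line with $k+2$ colours in which no interval is $k$-splittable. Thus the known bound $k+3$ is never optimal. In particular, exactly three colours are needed to avoid abelian squares on the line.
\end{abstract}

\maketitle

\section{Introduction}

The necklace splitting theorem says that few cuts suffice to share a coloured string of beads fairly. We study the opposite task: using as few colours as possible, colour an infinite string so that none of its segments can be shared fairly with a given number of cuts. By a factor of a word we always mean a nonempty finite block of consecutive letters.

\begin{defi}
Let $q\ge2$ and $k\ge1$. A finite word is \emph{$(q,k)$-splittable} if it can be cut in at most $k$ places and the pieces can be distributed into $q$ shares so that each letter occurs equally often in all the shares. Let $g_q(k)$ be the least size of an alphabet over which there is an infinite word with no $(q,k)$-splittable factor. For $q=2$ we write \emph{$k$-splittable} and $g(k)$.

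Similarly, an interval of a measurably coloured real line is \emph{$k$-splittable} if it can be cut in at most $k$ places and the pieces can be distributed into two shares in which each colour has the same measure. Let $f(k)$ be the least number of colours in a measurable colouring of $\R$ with no $k$-splittable nondegenerate bounded interval.
\end{defi}

The oldest question of this kind is due to Erd\H{o}s \cite{Er}. A $1$-splittable word is an \emph{abelian square}, that is, a word followed by one of its anagrams, and he asked whether these can be avoided. Evdokimov \cite{Ev} avoided them with $25$ letters, Pleasants \cite{Pl} with $5$ and Ker\"anen \cite{Ke} with $4$. Three letters are not enough, so $g(1)=4$.

Alon, Grytczuk, Laso\'n and Micha{\l}ek \cite{AGLM} introduced the problem for general $k$ and proved that $k+1\le f(k)\le k+3$. Laso\'n \cite{La} extended this to $q$ shares and to higher dimensions. Two problems were left open in \cite{AGLM}. The first is whether $k+3$ is the true value of $f(k)$, even for $k=1$. The second is the problem for words; see also \cite{La,DGPPS}. The upper bounds of \cite{AGLM,La} rest on Baire category and algebraic independence, and they give no information about words. The natural guess is $g(k)=k+3$, but as far as we know $g(k)$ has not been shown to be finite for any $k\ge2$.

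Our main result (Theorem~\ref{t:main}) is that $g_q(k)$ is always finite, and that for fixed $q$ and $k\ge 2$,
\[
\frac{k}{q-1}<g_q(k)\le\frac{k}{q-1}+O(\log k).
\]
In particular $g(k)=k+O(\log k)$. If only long factors are forbidden, then the error term can be replaced by a constant (Theorem~\ref{t:long}). We do not decide whether $g(k)$ is exactly $k+3$.

For measurable colourings we prove (Theorem~\ref{t:meas}) that $f(k)\le k+2$ for every $k$, which answers the first problem in the negative. It follows (Corollary~\ref{c:three}) that $f(1)=3$.

The method comes from the work of Elekes, Keleti and M\'ath\'e \cite{EKM} on reconstructing a set from the measures of its intersections with test sets. We use two of their ideas. In \cite[Section~7]{EKM} a test set is built on a sequence of grids, and its density in each cell is uniformly distributed. A single cell then makes any prescribed coincidence of measures very unlikely, and a union bound over a net excludes all coincidences at once. In \cite[Section~3]{EKM} a problem about sets is first solved for a function, which is then replaced by a set with almost the same indefinite integral. In our setting the colours are the test sets, and the coincidences are the fair divisions. Since a division has $k+2$ parameters and each colour imposes $q-1$ equations, about $k/(q-1)$ colours should be enough.

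Two difficulties are specific to words. First, the rounding causes an error that cannot be made arbitrarily small, so we need a quantitative bound at every large scale, uniformly along the line. For this we use all dyadic grids, and we replace the Borel--Cantelli lemma of \cite{EKM} by the Lov\'asz local lemma. This part is related to Assouad's embedding theorem \cite{As} and to its probabilistic version by Naor and Neiman \cite{NN}. Second, the random construction says nothing about factors shorter than an exponential function of $k$. We exclude these by a divisibility argument that needs no additional letters. It uses the ruler (Zimin) word, which also appears in the related work \cite{DGPPS}.

\begin{remark}
One may also allow every point of the line to carry a mixture of colours, in proportions that depend on the point. Then, for two shares, exactly $k+1$ colours are needed. The lower bound is the Hobby--Rice theorem \cite{HR}, and the upper bound follows from the proof of Lemma~\ref{l:start}, with polynomials of degree $k$. So for abelian squares the three versions of the problem have three different answers: $2$ colours for mixtures, $3$ for measurable colourings and $4$ for words.
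\end{remark}

\section{Divisions and rounding}

\begin{notation}
Throughout the paper $K=k+2$. The constants implied by $O(\cdot)$ depend only on $q$, and $\norm{\cdot}$ is the maximum norm.

A \emph{division} $D$ consists of $K$ points $x_0\le x_1\le\dots\le x_{k+1}$ with $x_0<x_{k+1}$, and of a label from $\{1,\dots,q\}$ for each \emph{piece} $[x_i,x_{i+1})$. Empty pieces account for divisions with fewer than $k$ cuts. The \emph{length} of $D$ is $x_{k+1}-x_0$. The \emph{share} $D_s$ is the union of the pieces with label $s$, and $D$ is \emph{balanced} if all shares have the same measure. We put
\[
h_s=\chi_{D_s}-\chi_{D_q}\quad(1\le s<q),\qquad
\disc(D,\gamma)=\max_{1\le s<q}\norm{\int h_s\gamma}
\]
for a locally integrable $\gamma:\R\to\R^n$. As there are fewer than $K$ pieces,
\begin{equation}\label{e:parts}
\norm{\int h_s\Phi'}\le 2K\sup\norm{\Phi}
\end{equation}
for every bounded Lipschitz function $\Phi:\R\to\R^n$.
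\end{notation}

The lower bound is a standard consequence of the necklace splitting theorem of Goldberg and West \cite{GW} (for $q=2$) and Alon \cite{Al}. It states that a word over $c$ letters, in which the number of occurrences of each letter is divisible by $q$, is $(q,c(q-1))$-splittable.

\begin{lemma}\label{l:lower}
If $c\le k/(q-1)$, then every infinite word over $c$ letters has arbitrarily long $(q,k)$-splittable factors.
\end{lemma}

\begin{proof}
Infinitely many prefixes have the same vector of letter counts modulo $q$. Apply the necklace splitting theorem to the factor lying between the ends of two of them.
\end{proof}

The next lemma is the form of \cite[Lemma~3.5]{EKM} that we need. A sharper bound was proved by Tijdeman \cite{Ti}.

\begin{lemma}\label{l:round}
Let $p_0,\dots,p_n:\R\to[0,1]$ be continuous functions with sum $1$, and let $\Lambda>0$. There is an infinite word $a_1a_2\ldots$ over $\{0,\dots,n\}$ such that for every letter $\nu$ and every integer $R\ge0$,
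\[
\left|\frac1\Lambda\int_0^{R\Lambda}p_\nu-\#\{r\le R:a_r=\nu\}\right|\le n+1.
\]
\end{lemma}

\begin{proof}
Denote the difference inside the absolute value by $d_\nu(R)$. Having chosen $a_1,\dots,a_{R-1}$, let $a_R$ be a letter $\nu$ that maximizes
\[
d_\nu(R-1)+\frac1\Lambda\int_{(R-1)\Lambda}^{R\Lambda}p_\nu .
\]
These numbers have sum $1$, so their maximum is positive. By induction $d_\nu(R)>-1$ for all $\nu$ and $R$. Since $\sum_\nu d_\nu(R)=0$, the claim follows.
\end{proof}

\section{A random function with no long fair division}

Let $\xi_{j,m}$ ($j\ge1$, $m\in\Z$) be independent random vectors, uniformly distributed in $[-1,1]^n$. Let $\theta(x)=\cos^2(\pi x/2)$ for $|x|\le1$, and $\theta(x)=0$ otherwise. The integer translates of $\theta$ have sum $1$. Define
\[
\Phi_j(x)=2^j\sum_{m\in\Z}\xi_{j,m}\,\theta(2^{-j}x-m),\qquad \varphi_j=\Phi_j'.
\]
For every choice of the $\xi_{j,m}$ we have
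\begin{equation}\label{e:bounds}
\norm{\Phi_j(x)}\le2^j,\qquad \norm{\varphi_j(x)}\le\pi,\qquad
\norm{\varphi_j(x)-\varphi_j(y)}\le10\cdot2^{-j}|x-y|.
\end{equation}
Given a positive integer $u$, put
\[
\gamma=\sum_{i\ge1}\frac{\varphi_i}{i^2},\qquad
\gamma^{[j]}=\sum_{i\ge1,\ |i-j|\le u}\frac{\varphi_i}{i^2},\qquad
w_j=\frac{2^j}{j^2}.
\]
Then $\gamma$ is continuous and takes its values in $[-6,6]^n$. By a \emph{cell of level $j$} we mean an interval $[m2^j,(m+1)2^j)$ with $m\in\Z$.

First we estimate the probability that a fixed division is almost fair.

\begin{lemma}\label{l:smallball}
Suppose that each share of a division $D$ contains a cell of level $j$. Then for every $\eps>0$,
\[
\mathbb P\bigl(\disc(D,\gamma^{[j]})<\eps w_j\bigr)\le(2qK\eps)^{(q-1)n}.
\]
\end{lemma}

\begin{proof}
Write $\theta_m(x)=\theta(2^{-j}x-m)$ and $B_{s,m}=\int h_s\theta_m'$. Then
\begin{equation}\label{e:linear}
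\int h_s\gamma^{[j]}=w_j\sum_m B_{s,m}\xi_{j,m}+(\text{terms of other levels}).
\end{equation}
The column of $B$ with index $m$ vanishes unless one of the $K$ points of $D$ lies in $((m-1)2^j,(m+1)2^j)$. So $B$ has at most $2K$ nonzero columns, and we delete the others.

For $t<q$ let $[m_t2^j,(m_t+1)2^j)$ be a cell contained in $D_t$. The function $\sum_{m>m_t}\theta_m$ equals $0$ to the left of this cell and $1$ to the right of it. Hence $\sum_{m>m_t}B_{s,m}$ is the value of $h_s$ on the cell, which is $1$ if $s=t$ and $0$ otherwise. Thus $BV$ is the identity matrix of order $q-1$ for some $0$--$1$ matrix $V$.

In the Cauchy--Binet expansion of $\det(BV)=1$ there are at most $(2K)^{q-1}$ terms, and every minor of $V$ has absolute value at most $(q-1)!$. Therefore some $q-1$ columns of $B$, with index set $S$, form a matrix $B_S$ with
\[
|\det B_S|\ge(2qK)^{-(q-1)}.
\]

Fix one of the $n$ coordinates, and condition on all variables except this coordinate of the vectors $\xi_{j,m}$, $m\in S$. By \eqref{e:linear}, the corresponding coordinates of the $q-1$ integrals $\int h_s\gamma^{[j]}$ have a joint density bounded by
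\[
\frac{1}{(2w_j)^{q-1}|\det B_S|}\le\left(\frac{qK}{w_j}\right)^{q-1}.
\]
So they all lie in $(-\eps w_j,\eps w_j)$ with probability at most $(2qK\eps)^{q-1}$. Different coordinates are independent, and the lemma follows.
\end{proof}

The next lemma shows that a balanced division is affected only by the levels close to its own scale, and that it can be replaced by an element of a net.

\begin{lemma}\label{l:approx}
Let $D$ be a balanced division of length $L$, where $2qK2^j\le L<4qK2^j$ and $j\ge1$. Let $D'$ be obtained by rounding each point of $D$ down to a multiple of $2^{j-u}$ and keeping the labels. Then each share of $D'$ contains a cell of level $j$, and
\[
\bigl|\disc(D,\gamma)-\disc(D',\gamma^{[j]})\bigr|=O\bigl((K+u)^4\,2^{-u}w_j\bigr).
\]
\end{lemma}

\begin{proof}
Each share of $D$ has measure at least $2K2^j$ and consists of fewer than $K$ pieces. So it has a piece of length at least $2^{j+1}$, and this piece contains a cell of level $j$. The endpoints of the cell are multiples of $2^{j-u}$, so the rounded piece still contains it.

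Let $i\ge1$ and $r=|i-j|$. If $i\le j$, then \eqref{e:parts} and \eqref{e:bounds} give $\norm{\int h_s\varphi_i}\le2K2^i$. If $i>j$, then we use $\int h_s=0$ to get
\[
\norm{\int h_s\varphi_i}=\norm{\int h_s\bigl(\varphi_i-\varphi_i(x_0)\bigr)}\le5L^22^{-i}.
\]
In both cases the bound is $O(K^22^{j-r})$. Since $j\le i(1+r)$, we also have $i^{-2}\le(1+r)^2j^{-2}$. Hence
\[
\bigl|\disc(D,\gamma)-\disc(D,\gamma^{[j]})\bigr|
=O\Bigl(K^2w_j\sum_{r>u}(1+r)^22^{-r}\Bigr)=O(K^2u^22^{-u}w_j).
\]

The rounding changes $h_s$ by at most $2$, on a set of measure at most $K2^{j-u}$. Moreover, $\norm{\gamma^{[j]}(x)}\le\pi(2u+1)(u+1)^2j^{-2}$ for every $x$. Therefore
\[
\bigl|\disc(D,\gamma^{[j]})-\disc(D',\gamma^{[j]})\bigr|=O(Ku^32^{-u}w_j).\qedhere
\]
\end{proof}

We recall the Lov\'asz local lemma \cite{EL}, in the form given in \cite[Chapter~5]{AS}. Suppose that each of finitely many events has probability at most $p$ and is independent of the $\sigma$-algebra generated by all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of the events occurs.

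\begin{theorem}\label{t:function}
For every $q\ge2$ there is a $u_0$ with the following property. Let $k,n$ and $u\ge u_0$ be positive integers, put $N=(q-1)n$ and $M=K+N+u$, and suppose that
\begin{equation}\label{e:cond}
u(N-K-4)\ge9N\log_2M.
\end{equation}
Then there is a continuous function $\gamma:\R\to[-6,6]^n$ such that $\disc(D,\gamma)\ge M^4$ for every balanced division $D$ of length at least $2qK2^u$.
\end{theorem}

\begin{proof}
Let $\eta=M^62^{-u}$. For $j\ge u$ and $b\in\Z$ let
\[
I_{j,b}=\bigl[bK2^j,(b+5q)K2^j\bigr].
\]
Let $\mathcal N_{j,b}$ be the family of those divisions whose points belong to $I_{j,b}\cap2^{j-u}\Z$ and whose shares each contain a cell of level $j$. Counting the points and the labels, we get $|\mathcal N_{j,b}|\le(6q^2K2^u)^K$.

Let $E_{j,b}$ be the event that $\disc(D,\gamma^{[j]})<2\eta w_j$ for some $D\in\mathcal N_{j,b}$. Note that $K\le N$ by \eqref{e:cond}. If $u_0\ge24q^3$, then Lemma~\ref{l:smallball} and \eqref{e:cond} give
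\begin{align*}
\mathbb P(E_{j,b})&\le(6q^2K2^u)^K(4qK\eta)^N
\le(24q^3M^8)^N\,2^{-u(N-K)}\\
&\le M^{9N}2^{-u(N-K)}\le2^{-4u}.
\end{align*}

The event $E_{j,b}$ depends only on those $\xi_{i,m}$ for which $|i-j|\le u$ and $[(m-1)2^i,(m+1)2^i]$ meets $I_{j,b}$. If $E_{j',b'}$ involves one of the same variables, then $|j-j'|\le2u$, and the distance between $I_{j,b}$ and $I_{j',b'}$ is at most $2^{j+u+1}$. For each such $j'$ the number of possible $b'$ is at most
\[
\frac{5qK2^j+2^{j+u+2}}{K2^{j-2u}}+5q+1=O(2^{3u}).
\]
So the local lemma applies with $p=2^{-4u}$ and $d=O(u2^{3u})$, if $u_0$ is large enough. Hence any finite number of the events can be avoided. Each event is an open subset of the compact product space of the $\xi_{i,m}$, so some choice of these vectors avoids all of them. Fix such a choice.

Let $D$ be a balanced division of length $L\ge2qK2^u$. Choose $j\ge u$ with $2qK2^j\le L<4qK2^j$, and $b$ with $bK2^j\le x_0<(b+1)K2^j$. The division $D'$ of Lemma~\ref{l:approx} belongs to $\mathcal N_{j,b}$, and for large $u_0$ the error in that lemma is at most $\eta w_j$. Since $w_j$ is increasing for $j\ge3$, we obtain
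\[
\disc(D,\gamma)\ge2\eta w_j-\eta w_j\ge\eta w_u=M^6/u^2\ge M^4.\qedhere
\]
\end{proof}

\section{Words with no splittable factor}

Given a function $\gamma=(\gamma_1,\dots,\gamma_n)$ from Theorem~\ref{t:function}, we use the alphabet $\{0,\dots,n\}$ and the frequencies
\begin{equation}\label{e:freq}
p_\nu=\frac{6+\gamma_\nu}{12n}\quad(1\le\nu\le n),\qquad p_0=1-p_1-\dots-p_n.
\end{equation}
These are nonnegative. For an infinite word, $C_\nu(x)$ denotes the number of occurrences of $\nu$ among its first $x$ letters.

\begin{lemma}\label{l:transfer}
Let $k,n,u,\gamma$ be as in Theorem~\ref{t:function}. Suppose that for some real numbers $\rho_\nu$ and some $\kappa>0$ depending only on $q$, an infinite word satisfies
\begin{equation}\label{e:count}
C_\nu(x)=\rho_\nu x+\frac\kappa n\int_0^x\gamma_\nu+O(n)\qquad(1\le\nu\le n,\ x=0,1,2,\dots).
\end{equation}
If $u$ is large enough in terms of $q$, then no factor of length at least $2qK2^u$ is $(q,k)$-splittable.
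\end{lemma}

\begin{proof}
Identify the $x$th letter with $[x-1,x)$. A splitting of such a factor gives a balanced division $D$ with integer points. Add the increments of $C_\nu$ over the pieces of $D_s$, and subtract those over the pieces of $D_q$. The result is $0$, and the linear term of \eqref{e:count} cancels because $D$ is balanced. Thus
\[
0=\frac\kappa n\int h_s\gamma_\nu+O(Kn)
\]
for all $s<q$ and $1\le\nu\le n$. So $\disc(D,\gamma)=O(Kn^2)=O(M^3)$. As $M\ge u$ is large, this contradicts Theorem~\ref{t:function}.
\end{proof}

\begin{theorem}\label{t:long}
For all $q\ge2$ and $k\ge1$ there is an infinite word over $\lceil(k+7)/(q-1)\rceil+1$ letters whose $(q,k)$-splittable factors have bounded length.
\end{theorem}

\begin{proof}
Let $n=\lceil(k+7)/(q-1)\rceil$. Then $N-K-4\ge1$, so \eqref{e:cond} holds for all large $u$. Apply Lemma~\ref{l:round} to \eqref{e:freq} with $\Lambda=1$. The resulting word satisfies \eqref{e:count} with $\kappa=1/12$, so Lemma~\ref{l:transfer} applies.
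\end{proof}

To deal with the short factors, observe that in a $(q,k)$-splittable word every letter count is divisible by $q$. The following lemma rules this out up to an exponential length, while it lets us follow the letter counts of any prescribed word.

\begin{lemma}\label{l:short}
Let $\Lambda=3q+8$, let $\ell\ge1$ be an integer, and let $a_1a_2\ldots$ be an infinite word over an alphabet with at least $(q+4)\ell$ letters. There is an infinite word $W$ over the same alphabet with the following properties.
\begin{enumerate}
\item No factor of $W$ of length at most $2^{\ell-1}$ has all its letter counts divisible by $q$.
\item For each letter $\nu$ there is a number $\sigma_\nu$ such that the counting function of $W$ satisfies
\[
C_\nu(x)=\sigma_\nu x+q\cdot\#\{r\le x/\Lambda:a_r=\nu\}+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=q+4$. Partition the alphabet into $G$ classes of size at least $\ell$, and choose distinct letters $z(t,0),\dots,z(t,\ell-1)$ in class $t$. For $m\ge1$ let $v(m)$ be the largest $v\le\ell-1$ such that $2^v$ divides $m$. The \emph{base word} is the concatenation of the blocks
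\[
z(1,v(m))\,z(2,v(m))\cdots z(G,v(m))\qquad(m=1,2,\dots).
\]

On any set of at most $2^{\ell-1}$ consecutive positive integers, $v$ attains its maximum exactly once. Indeed, there is at most one multiple of $2^{\ell-1}$ among them, and between two odd multiples of $2^v$ there is a multiple of $2^{v+1}$. Consequently:
\begin{itemize}
\item[$(*)$] if a factor of the base word has length at most $2^{\ell-1}$, then every class represented in it has a letter that occurs in it exactly once.
\end{itemize}

Cut the base word into \emph{rounds} of $2G$ letters. The $r$th round contains two letters from the class of $a_r$. Between them lie $q+3$ letters $y_1,\dots,y_{q+3}$, all from other classes. Insert a copy of $a_r$ immediately after each of $y_2,\dots,y_{q+1}$. Doing this in every round gives $W$. Each round now has $2G+q=\Lambda$ letters, of which $q$ are inserted. No two inserted letters are adjacent, and an inserted letter differs from the two nearest base letters on each of its sides.

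The letter $z(t,v)$ occurs in the blocks whose indices form an arithmetic progression of the form $2^v+2^{v+1}\Z$ or $2^{\ell-1}\Z$. So the number of its base occurrences among the first $x$ letters of $W$ is a linear function of $x$, up to $O(1)$. This proves (2).

Let $U$ be a factor of $W$ of length at most $2^{\ell-1}$. If $U$ contains no base letter, then it is a single letter. If it contains one or two base letters, then each of these differs from all other letters of $U$. In both cases some letter occurs in $U$ exactly once.

Suppose finally that $U$ contains at least three base letters. Then three classes are represented among them, so by $(*)$ three different letters occur exactly once among the base letters of $U$. At most two rounds meet $U$ without being contained in it, so one of these three letters is not inserted in any such round. The rounds contained in $U$ insert it a multiple of $q$ times. Hence its count in $U$ is $1$ modulo $q$. This proves (1).
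\end{proof}

We are ready for the main result.

\begin{theorem}\label{t:main}
The number $g_q(k)$ is finite for all $q\ge2$ and $k\ge1$. If $k$ is large enough in terms of $q$, then
\[
\frac{k}{q-1}<g_q(k)\le\frac{k+2+40q^2\log_2(k+2)}{q-1}+2.
\]
\end{theorem}

\begin{proof}
The lower bound holds for every $k$ by Lemma~\ref{l:lower}. Since $g_q$ is nondecreasing, it remains to prove the upper bound for large $k$. Let
\[
u=\left\lfloor\frac{K}{4q^2}\right\rfloor,\qquad
n=\left\lceil\frac{K+40q^2\log_2K}{q-1}\right\rceil.
\]
As $k\to\infty$, the left-hand side of \eqref{e:cond} is $(10+o(1))K\log_2K$, and the right-hand side is $(9+o(1))K\log_2K$. So Theorem~\ref{t:function} provides a function $\gamma$. Apply Lemma~\ref{l:round} to \eqref{e:freq} with $\Lambda=3q+8$, and let $a_1a_2\ldots$ be the resulting word over $n+1$ letters.

Since $(q-1)(q+4)\le2q^2$, we have $n+1\ge K/(q-1)\ge2u(q+4)$. Thus Lemma~\ref{l:short} applies with $\ell=2u$ and gives a word $W$. By property (1), no factor of $W$ of length at most $2^{2u-1}$ is $(q,k)$-splittable. By property (2) and Lemma~\ref{l:round}, for $1\le\nu\le n$,
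\[
C_\nu(x)=\sigma_\nu x+\frac q\Lambda\int_0^xp_\nu+O(n),
\]
which is \eqref{e:count} with $\kappa=q/(12\Lambda)$. By Lemma~\ref{l:transfer}, no factor of $W$ of length at least $2qK2^u$ is $(q,k)$-splittable. For large $k$ we have $2^{2u-1}\ge2qK2^u$, so these two ranges cover all lengths.
\end{proof}

By the usual compactness argument, the same number of colours suffices for $\Z$ in place of the positive integers.

\section{Measurable colourings of the line}

In this section $q=2$ and $c=k+2$. We again start from a function and replace it by a colouring. Now arbitrarily short intervals have to be considered, so we do the replacement gradually, adding oscillations in one direction at a time. This is the scheme of convex integration \cite{Gr}, in the Baire category form used for example in \cite{Ki}.

\begin{notation}
A \emph{pattern} is a function $h=\sum_{i=0}^k(-1)^i\chi_{[x_i,x_{i+1})}$, where $x_0\le\dots\le x_{k+1}$ and $x_0<x_{k+1}$. Its support is $[x_0,x_{k+1}]$. Let $\Delta\subset\R^c$ be the simplex of probability vectors, let $\Delta^\circ$ be its relative interior, and let $|\cdot|$ denote the Euclidean norm. A measurable colouring with $c$ colours is a measurable function $\gamma$ from $\R$ to the vertices of $\Delta$. It has no $k$-splittable interval if and only if $\int h\gamma\ne0$ for every pattern $h$.
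\end{notation}

\begin{defi}
A smooth function $\gamma:\R\to\Delta^\circ$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\gamma(x),\gamma'(x),\dots,\gamma^{(k)}(x)$ are linearly independent for every $x$, and
\item[(b)] $\inf\{|\int h\gamma|:h\text{ is a pattern},\ I\subset\supp h\}>0$ for every nondegenerate compact interval $I$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{l:start}
There exists an admissible function.
\end{lemma}

\begin{proof}
Let $\tau(x)=1/(1+e^{-x})$, and let the coordinates of $\gamma$ be the functions $\binom{k+1}{i}\tau^i(1-\tau)^{k+1-i}$, $0\le i\le k+1$. They form a basis of the polynomials in $\tau$ of degree at most $k+1$. As $\tau'>0$, their Wronskian never vanishes, and (a) follows.

For a pattern $h$ let $P=\prod_{i=1}^k(\tau-\tau(x_i))$. Then $hP$ does not change sign. So if $I\subset\supp h$, then $|\int hP|\ge\int_I|P|$. The last integral has a positive lower bound depending only on $I$ and $k$, because the numbers $\tau(x_i)$ lie in the compact interval $[0,1]$. For the same reason $P=\langle v,\gamma\rangle$, where $|v|$ is bounded in terms of $k$. This gives (b).
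\end{proof}

The following fact about Chebyshev systems is classical. We include the short argument.

\begin{lemma}\label{l:cheb}
Let $\psi:\R\to\R^{k+1}$ be smooth, and let $\psi(x),\dots,\psi^{(k)}(x)$ be linearly independent. Then there is an open interval $U\ni x$ on which this independence persists, such that $\int h\psi\ne0$ for every pattern $h$ supported in $U$.
\end{lemma}

\begin{proof}
Choose $U$ so that $\psi(y_0),\psi'(y_1),\dots,\psi^{(k)}(y_k)$ are independent for all $y_0,\dots,y_k\in U$. By Rolle's theorem, if $v\ne0$ then $\langle v,\psi\rangle$ has at most $k$ zeros in $U$, counted with multiplicity.

Take the points where $h$ changes sign, and add points of $U\setminus\supp h$ until there are $k$ distinct points. Choose $v\ne0$ so that $\langle v,\psi\rangle$ vanishes at all of them. These zeros are simple, and there are no others in $U$. Hence $h\langle v,\psi\rangle$ has constant sign and is nonzero almost everywhere on $\supp h$.
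\end{proof}

Put $E_t(\gamma)=\int_{-t}^t|\gamma|^2$. For $\Delta$-valued functions $E_t(\gamma)\le2t$, with equality if and only if $\gamma$ is a colouring almost everywhere on $[-t,t]$. The key step is to increase $E_t$. The colour that we have in excess of $k+1$ leaves one direction in which oscillation does no harm.

\begin{lemma}\label{l:osc}
Let $\gamma$ be admissible and $t>0$. Every weak* neighbourhood of $\gamma$ in $L^\infty(\R,\R^c)$ contains an admissible $\tilde\gamma$ with
\[
E_t(\tilde\gamma)\ge E_t(\gamma)+\frac{(2t-E_t(\gamma))^2}{80c^2t}.
\]
\end{lemma}

\begin{proof}
Let $\delta=1-|\gamma|^2$, which is positive. Fix $x$, and let $\gamma_i(x)\ge\gamma_j(x)$ be the two largest coordinates of $\gamma(x)$. Since $\delta\le2(1-\gamma_i)$, we have $\gamma_j(x)\ge\delta(x)/(2c)$. So the vector $w_0=\frac12\gamma_j(x)(e_i-e_j)$ satisfies $\gamma(x)\pm w_0\in\Delta^\circ$ and $|w_0|^2\ge\delta(x)^2/(8c^2)$.

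The vectors with coordinate sum zero form a space of dimension $k+1$. It contains $w_0$ and $\gamma'(x),\dots,\gamma^{(k)}(x)$, but not $\gamma(x)$. Hence there is a vector $w$ in this space, as close to $w_0$ as we wish, such that $\gamma(x),\dots,\gamma^{(k)}(x),w$ is a basis of $\R^c$. Let $\Pi:\R^c\to\R^{k+1}$ be a linear map with kernel $\R w$. Then there is an open interval $U\ni x$ such that the conclusion of Lemma~\ref{l:cheb} holds on $U$ for $\psi=\Pi\gamma$, and
\[
\gamma(y)\pm w\in\Delta^\circ,\qquad |w|^2>\frac{\delta(y)^2}{9c^2}\qquad(y\in U).
\]

Divide $[-t,t]$ into finitely many nonoverlapping closed intervals $J_s$, each contained in one of these intervals $U$. Denote the corresponding vector and map by $w_s$ and $\Pi_s$. Choose smooth functions $\beta_s:\R\to[0,1]$ with $\int\beta_s^2\ge|J_s|/2$, each supported in an interval $[a_s,b_s]$ contained in the interior of $J_s$. We show that
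\[
\tilde\gamma(x)=\gamma(x)+\sum_s\beta_s(x)\sin(\lambda x)\,w_s
\]
works for all large $\lambda$.

Clearly $\tilde\gamma$ is smooth and $\Delta^\circ$-valued. It satisfies (a), since $\Pi_s\tilde\gamma=\Pi_s\gamma$ on $J_s$ and $\tilde\gamma=\gamma$ outside the intervals $[a_s,b_s]$. As $\lambda\to\infty$, the indefinite integral of $\tilde\gamma-\gamma$ tends to $0$ uniformly. Hence $\tilde\gamma\to\gamma$ in the weak* topology and, by \eqref{e:parts}, $\int h(\tilde\gamma-\gamma)\to0$ uniformly over all patterns. Also,
\[
\lim_{\lambda\to\infty}E_t(\tilde\gamma)-E_t(\gamma)=\frac12\sum_s|w_s|^2\int\beta_s^2
\ge\frac1{36c^2}\int_{-t}^t\delta^2\ge\frac{(2t-E_t(\gamma))^2}{72c^2t},
\]
where the last step is the Cauchy--Schwarz inequality.

It remains to check (b). By (b) for $\gamma$, there is a $\mu>0$ such that $|\int h\gamma|\ge\mu$ whenever $\supp h$ contains one of the two components of some $J_s\setminus(a_s,b_s)$. Take $\lambda$ so large that $|\int h(\tilde\gamma-\gamma)|\le\mu/2$ for all patterns. Fix $I$, and let $I\subset\supp h$. There are three cases.

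If $\supp h$ meets no $[a_s,b_s]$, then $\int h\tilde\gamma=\int h\gamma$, and we use (b) for $\gamma$.

If $\supp h$ meets some $[a_s,b_s]$ and is not contained in $J_s$, then it contains a component of $J_s\setminus(a_s,b_s)$. So $|\int h\tilde\gamma|\ge\mu/2$.

Otherwise $I\subset\supp h\subset J_s$ for some $s$. Then $\Pi_s\int h\tilde\gamma=\int h\,\Pi_s\gamma\ne0$ by the choice of $U$. These patterns form a compact subset of $L^1$, so $|\int h\tilde\gamma|$ is bounded away from $0$ on them. This proves (b).
\end{proof}

\begin{theorem}\label{t:meas}
For every $k\ge1$ there is a measurable colouring of $\R$ with $k+2$ colours in which no interval is $k$-splittable; that is, $f(k)\le k+2$.
\end{theorem}

\begin{proof}
Let $X$ be the weak* closure of the set of admissible functions. It is a nonempty compact metrizable space, and its elements are $\Delta$-valued almost everywhere. For $t=1,2,\dots$ let $Y_t$ be the set of those $\gamma\in X$ for which $\int h\gamma\ne0$ whenever $h$ is a pattern whose support lies in $[-t,t]$ and has length at least $1/t$. These patterns form a compact subset of $L^1$, so $Y_t$ is open. It is dense, since it contains the admissible functions.

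Let $Z_t=\{\gamma\in X:E_t(\gamma)>2t-1/t\}$. This set is open, because $E_t$ is weak* lower semicontinuous. To see that it is dense, let $O\subset X$ be nonempty and open, and let $\sigma$ be the supremum of $E_t$ over the admissible functions in $O$. If $\sigma<2t$, then Lemma~\ref{l:osc}, applied to an admissible $\gamma\in O$ with $E_t(\gamma)$ close enough to $\sigma$, contradicts the definition of $\sigma$. So $\sigma=2t$, and $O$ meets $Z_t$.

By Baire's theorem some $\gamma$ belongs to every $Y_t$ and every $Z_t$. Then $|\gamma|=1$ almost everywhere, so after a change on a nullset $\gamma$ is a colouring. It satisfies $\int h\gamma\ne0$ for every pattern $h$.
\end{proof}

\begin{cor}\label{c:three}
We have $f(1)=3$. That is, three is the least number of colours in a measurable colouring of $\R$ in which no two adjacent intervals contain the same measure of every colour.
\end{cor}

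\begin{proof}
By Theorem~\ref{t:meas} three colours suffice. Suppose that two colours suffice, and let $F$ be an indefinite integral of the characteristic function of the first colour. Then $F(x+y)-2F(x)+F(x-y)$ does not vanish on the half-plane $y>0$. Being continuous, it has constant sign there. So $F$ is strictly convex or strictly concave. This is impossible, as $F'\in\{0,1\}$ almost everywhere.
\end{proof}

\section{Open questions}

We close with the gaps that remain between our bounds.

\begin{question}
Is $g(k)-k$ bounded? Is $g(k)=k+3$ for every $k$?
\end{question}

Theorem~\ref{t:main} gives $1\le g(k)-k\le O(\log k)$. The logarithm appears because Lemma~\ref{l:short} reaches only lengths exponential in $k$, which forces $u=O(k)$ in \eqref{e:cond}.

\begin{question}
How many letters are needed to avoid all sufficiently long $k$-splittable factors?
\end{question}

By Lemma~\ref{l:lower} and Theorem~\ref{t:long} the answer lies between $k+1$ and $k+8$. For $k=1$, Rao and Rosenfeld \cite{RR} showed that three letters suffice.

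\begin{question}
Is $f(k)=k+2$ for every $k$?
\end{question}

This holds for $k=1$ by Corollary~\ref{c:three}. For $k\ge2$, Theorem~\ref{t:meas} and the Hobby--Rice theorem leave only the values $k+1$ and $k+2$.

\end{document}
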